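# Sorting Finite-State Automata of Bounded Width in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** To index a deterministic finite automaton (DFA) with the Burrows-Wheeler transform, one first computes its co-lex order. This amounts to sorting the smallest and the largest string reaching each state, a task that generalizes suffix array construction. For $n$ states and $m$ transitions, the best known bounds are $O(m\log n)$ [Becker et al., ESA '23] and $O(m+n^2)$ [Cotumaccio, ISAAC '23]. The resulting index is efficient when the width $p$ of the order is small, yet the only width for which a linear-time algorithm was known is $p=1$ [Alanko et al., SODA '20].

In this paper, we obtain linear time for every fixed width. We give a deterministic algorithm that runs in $O(m\log(p+1))$ time over integer alphabets and does not need to know $p$. Like the encoding of co-lex orders by Becker et al. [2025], it compares walks in lockstep along a predecessor function. We also give a Las Vegas algorithm with expected running time $O(m+n^{1+\varepsilon})$, for every fixed $\varepsilon>0$ and regardless of the width. Both algorithms sort the extremal strings of nondeterministic automata as well.

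## 1 Introduction

Full-text indices based on the *Burrows-Wheeler transform* are built by sorting the suffixes of a text. This takes linear time, and the same is true for the paths of a labeled tree [13]. Gagie et al. [14] observed that the indexing machinery works on every automaton whose states can be totally ordered according to the strings reaching them. Such automata are called *Wheeler automata*. Cotumaccio et al. [11, 12] covered all automata by allowing partial orders, called *co-lex orders*. If the order has width $p$, their index spends $O(\log p)$ additional bits per transition and roughly $p^2$ time per pattern character. Wheeler automata are the case $p=1$, and automata of bounded width retain essentially the same guarantees.

The construction times are less well understood. Alanko et al. [1] sort a Wheeler DFA with $n$ states and $m$ transitions in $O(m)$ time. For arbitrary DFAs, the first algorithm took $O(m^2+n^{5/2})$ time [11]. Kim et al. [15] showed that the order is determined by two strings per state, its *infimum* and its *supremum*, and sorted them in $O(\min\{mn,n^2\log n\})$ time. Becker et al. [3] reached $O(m\log n)$ by partition refinement, and Cotumaccio [10] reached $O(m+n^2)$ by a recursive method. These works leave open whether linear time is possible, even for DFAs of width two. We study the question in the following form, which is essentially the min/max-partition problem of [10].

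**Problem 1.1.** *Given an automaton, sort the $2n$ infimum and supremum strings of its states, assigning equal ranks to equal strings.*

**Contribution and Main Techniques.** We state our results for nondeterministic automata (NFAs). The *thickness* of an NFA is the largest number of states whose intervals from infimum to supremum overlap pairwise (Definition 1.5). On a DFA it equals the co-lex width.

**Theorem 1.2.** *Problem 1.1 can be solved deterministically in $O(m\log(p+1))$ time, where $p$ is the thickness of the input NFA. The algorithm is not given $p$.*

**Theorem 1.3.** *For every fixed $\varepsilon>0$, Problem 1.1 can be solved on arbitrary NFAs by a Las Vegas algorithm in $O(m+n^{1+\varepsilon})$ expected time.*

**Corollary 1.4.** *The maximum co-lex order of a DFA, its width $p$, and a partition of the states into $p$ chains can be computed within either bound. The order is returned in $O(n)$ words and supports comparisons in constant time. In particular, for every fixed $k$, DFAs of width at most $k$ can be recognized and sorted deterministically in $O(m)$ time.*

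Since $p\le n$, Theorem 1.2 contains the bounds of [1] and [3] as its two extremes. It improves on [3] whenever $p=n^{o(1)}$. Theorem 1.3 lowers the density needed for linear time from $m=\Omega(n^2)$ to $m\ge n^{1+\varepsilon}$, at the price of randomization. We do not obtain linear time for all automata: the case in which the width is unbounded and $m=n^{1+o(1)}$ remains open.

We describe walks by predecessor functions, as in the linear-space encoding of Becker, Cotumaccio, Kim, Prezza, and Tosoni [5]. They store a total order extending the co-lex order, together with extremal walks described by one predecessor per state. To answer a query, they follow two walks in lockstep until the walks disagree, which happens within $O(n)$ steps or never. They assume that the extremal walks are given. We use lockstep comparisons to find them, in three steps.

(i) We fix the predecessor function of a spanning tree and sort the strings it generates. For Wheeler DFAs this is the entire algorithm of [1]. In general it provides a set of *reference strings*. We show that, on average, an infimum is only $O(p)$ positions away from a known reference string (Section 2).

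(ii) Every state looks for its infimum among the reference strings by exponential search [8]. The difficulty is that the key of each search is unknown, and depends cyclically on the keys of the other searches. We run all searches together, one character per round. One integer per transition records the depth of its next disagreement, so rounds in which the transition agrees cost nothing (Section 3). This is the main new step.

(iii) At most $p$ infima lie strictly between two consecutive reference strings. From there, the partition refinement of [3] finishes after $\log p$ halvings per state (Section 4).

For Theorem 1.3 we drive the refinement by a single predecessor per state. The remaining transitions are inspected only when a split separates two candidate predecessors. Detecting these events is a problem on unlabeled graphs, which we solve in Section 5.

**Strings and NFAs.** We work in the word RAM, and logarithms are in base two. Strings are right-infinite and are compared lexicographically. We write $\alpha[i]$ for the $i$-th character of $\alpha$, $\alpha[1,i]$ for its prefix of length $i$, and $\alpha^-$ for $\alpha$ without its first character. The length of the longest common prefix of two strings is $\operatorname{lcp}(\alpha,\beta)$, which is $\infty$ if $\alpha=\beta$.

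An NFA has a set $Q$ of $n$ states, an initial state $s$, and a set of $m$ transitions. A transition $(u,a,v)$ has *source* $u$, *label* $a$, and *target* $v$. Final states play no role. Labels are integers bounded by a polynomial in $m$, so after radix sorting we may assume that they are at most $m$. As in [5], all states are reachable from $s$, and the only transition entering $s$ is a loop whose label $\#$ is the smallest character and occurs nowhere else. In particular, $n\le m$. Transitions entering a state $v$ may have different labels, and $\lambda(v)$ denotes the smallest one.

**Infimum and supremum strings.** A *walk to* $v$ starts at $v$ and follows transitions backwards forever. Let $I_v$ be the set of strings spelled by such walks. By compactness, $I_v$ has a smallest element $\inf I_v$ and a largest element $\sup I_v$. We abbreviate $\mu_v=\inf I_v$. Then

$$\mu_v=\min\{a\mu_u : (u,a,v)\text{ is a transition}\}.\tag{1}$$

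**Definition 1.5 (Thickness).** The *thickness* $p$ of an NFA is the largest size of a set $S\subseteq Q$ such that $\inf I_u<\sup I_v$ for all distinct $u,v\in S$.

Kim et al. [15, Theorem 10] proved that, in the maximum co-lex order of a DFA, a state $u$ precedes a different state $v$ exactly when $\sup I_u\le\inf I_v$. See also [4, Section 2] for the statement with arbitrary incoming labels. Thus the sets in Definition 1.5 are the antichains of this order, and the thickness of a DFA is its co-lex width. The next observation is immediate from the definition.

**Observation 1.6.** *For every string $\gamma$, at most $p$ states $v$ satisfy $\mu_v<\gamma\le\sup I_v$.*

Reversing the order of the alphabet exchanges infima with suprema and preserves the thickness. None of our arguments depends on the position of $\#$ in that order, so we concentrate on infima.

## 2 Reference Walks

In this section we define the reference strings and the search that each state performs among them. We first record how far a comparison may have to go. The argument is Moore's [16]; compare the $2n-1$ bound in [5].

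**Lemma 2.1.** *Let $W$ be a set of at most $N$ strings such that $\alpha\in W$ implies $\alpha^-\in W$. Two members of $W$ that agree on their first $N$ characters are equal.*

*Proof.* Partition $W$ by prefixes of length $i$, for $i=0,1,\ldots$ The partition for $i+1$ is determined by the first characters and by the partition for $i$. Hence, once two consecutive partitions coincide, all later ones do too. The number of classes can increase at most $N-1$ times. ∎

Fix a spanning tree of the NFA directed away from $s$. Let $t_u\in I_u$ be the string spelled by following tree transitions from $u$ back to $s$ and then repeating the loop.

**Definition 2.2 (Reference strings).** The *reference string* of a transition $(u,a,v)$ is $at_u$. We denote the set of reference strings by $Y$. For a state $v$, we let $f_v$ be the smallest reference string of a transition entering $v$.

The set $Y$ has at most $m$ elements and contains every $t_u$. Thus $y\in Y$ implies $y^-\in Y$. Since $f_v\in I_v$, we have $\mu_v\le f_v\le\sup I_v$. Both $\mu_v$ and $f_v$ begin with $\lambda(v)$.

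**Lemma 2.3.** *In $O(m)$ time we can sort $Y$ and build a structure that returns $y^-$, $y[i]$, and $\operatorname{lcp}(y,y')$ in constant time for $y,y'\in Y$.*

*Proof.* For each non-tree transition $(u,a,v)$ other than the initial loop, attach a new leaf with label $a$ to $u$. Merge equally labeled siblings from the root downwards, using an array indexed by characters. The result is a trie with at most $m$ nodes. Its node-to-root strings, padded with $\#$, are the members of $Y$.

The suffix tree of the node-to-root strings of a trie can be built in linear time over an integer alphabet [18]. It gives the sorted order, and it reduces lcp queries to lowest common ancestor queries. The other two queries are parent and level ancestor queries in the trie. Both kinds of ancestor query take constant time after linear preprocessing [6, 7]. ∎

States of large degree will be expensive to update, so we search in a weighted copy of $Y$. For $y\in Y$, let

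$$\omega(y)=1+\bigl|\{(u,a,v): t_u=y\}\bigr|,$$

where $(u,a,v)$ ranges over the transitions. Let $Z$ be the sorted array containing $\omega(y)$ copies of each $y\in Y$. It has at most $2m$ entries, indexed from $1$.

For a state $v$, let $d_v\ge1$ be the sum of its in-degree and out-degree, and define

$$L_v=d_v+\bigl|\{j:\mu_v<Z[j]\le f_v\}\bigr|.$$

The values $L_v$ are used only in the analysis.

**Lemma 2.4.** $\sum_v d_v\log(L_v/d_v)\le 2m\log(p+1)$.

*Proof.* By Observation 1.6, each position of $Z$ is counted by at most $p$ states. As $\sum_v d_v=2m$, this gives $\sum_v L_v\le2m(p+1)$. The claim follows from the concavity of the logarithm. ∎

**Definition 2.5 (Search of a state).** A *probe* of $v$ compares $\mu_v$ with an entry of $Z$. The *search* of $v$ proceeds as follows, and stops as soon as a probe reports equality.

1. *First probe.* Choose a position $h$ with $Z[h]=f_v$, probe it, and set $hi=h$.
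2. *Doubling.* For $i=0,1,\ldots$, let $j=h-2^id_v$. If $j\le0$, set $lo=0$ and end this phase. Otherwise probe $Z[j]$. If $\mu_v<Z[j]$, set $hi=j$ and continue. If $\mu_v>Z[j]$, set $lo=j$ and end this phase.
3. *Bisection.* While $hi-lo>1$, probe the middle position and let it replace $lo$ or $hi$ according to the answer.

If doubling continues after step $i$, then $2^id_v\le L_v$. Hence the first two phases use $O(1+\log(L_v/d_v))$ probes, and bisection starts with $hi-lo\le L_v$. The whole search uses $O(1+\log L_v)$ probes. It *locates* $\mu_v$, meaning that it finds the smallest $y\in Y$ with $\mu_v\le y$ and decides whether $\mu_v=y$.

## 3 Lockstep Searches

A probe cannot be answered directly, because $\mu_v$ is unknown. In this section we show that all searches can nevertheless be carried out together.

**Lemma 3.1.** *All strings $\mu_v$ can be located in $O(m\log(p+1))$ total time.*

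**The algorithm.** We work in rounds $\tau=1,\ldots,n+m$. A state is *finished* if its search has ended without finding equality. Otherwise it is *active*, and waits for the answer to a probe with some string $g_v\in Y$. Some transitions are *live*, and each live transition has an *alarm*. After round $\tau$ the following invariants hold.

- **(A)** Every answered probe of $v$ was answered correctly, and its string differs from $\mu_v$ within the first $\tau$ characters. If $v$ is active, then $g_v[1,\tau]=\mu_v[1,\tau]$.
- **(B)** A transition $(u,a,v)$ is live exactly when $v$ is active and $(a\mu_u)[1,\tau]=\mu_v[1,\tau]$.
- **(C)** The alarm of a live transition $(u,a,v)$ is $1+\operatorname{lcp}(ag_u,g_v)$ if $u$ is active, and $\tau+1$ otherwise.

Live transitions are kept in doubly linked lists by source, by target, and by alarm. Finite alarms are $O(m)$ by Lemma 2.1, so the alarm lists fit in an array. To *reset* an alarm means to recompute it according to (C). This takes constant time by Lemma 2.3.

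> **Algorithm 1: Lockstep Search**
>
> *Round 1.* Set $g_v=f_v$ for every state $v$. Make the transitions $(u,a,v)$ with $a=\lambda(v)$ live, and compute their alarms.
>
> *Round $\tau=2,\ldots,n+m$.* Call a live transition *due* if its alarm is $\tau$.
>
> 1. For each due transition $e=(u,a,v)$, set $c(e)=g_u[\tau-1]$ if $u$ is active. Otherwise set $c(e)=c_u$, the last character stored by $u$.
> 2. For each target $v$ of a due transition:
>    - (a) Regard each live transition $e$ entering $v$ that is not due as having $c(e)=g_v[\tau]$. Store in $c_v$ the minimum of $c(e)$ over all live transitions entering $v$.
>    - (b) Discard the live transitions entering $v$ with $c(e)>c_v$.
>    - (c) If $c_v\ne g_v[\tau]$, then $v$ *advances*. Let $\beta=g_v[1,\tau-1]\,c_v$. Continue the search of $v$, answering each probe $y$ by comparing $\beta$ with $y[1,\tau]$. If a probe has prefix $\beta$, leave it unanswered and make it the new $g_v$. If the search ends first, mark $v$ as finished and discard all transitions entering it.
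> 3. Reset the alarms of all live transitions whose source or target advanced in this round.
>
> *Output.* For each state that is still active, report $\mu_v=g_v$.

Each comparison in step 2(c) takes constant time. It needs one lcp query with the old $g_v$ and a constant number of character queries.

**Analysis.** We begin with correctness.

**Lemma 3.2.** *Algorithm 1 maintains (A)–(C) and locates every $\mu_v$.*

*Proof.* We show by induction that the invariants hold and that a character $c_v$ stored in round $\tau$ equals $\mu_v[\tau]$. Round 1 is immediate.

Suppose that a state $u$ finished in some round $\tau'$ for which (A) holds. Then no reference string has prefix $\mu_u[1,\tau']$. Indeed, such a string would be smaller than $Z[hi]$ and, if $lo>0$, larger than $Z[lo]$, whereas $hi=lo+1$.

Now let $\tau\ge2$, and let $e=(u,a,v)$ be live after round $\tau-1$. By (A) and (B), the strings $a\mu_u$ and $g_v$ agree on $\tau-1$ characters. We claim that $e$ is due exactly when they differ at position $\tau$, and that $c(e)=(a\mu_u)[\tau]$ whether or not $e$ is due.

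If $u$ is active, then $ag_u$ and $a\mu_u$ agree on $\tau$ characters, and the claim follows from (C). Suppose instead that $u$ is finished. The reference string $g_v^-$ agrees with $\mu_u$ on $\tau-2$ characters, so $u$ finished precisely in round $\tau-1$. Hence $c_u=\mu_u[\tau-1]$, and $g_v^-$ differs from $\mu_u$ at that position. By (C) the transition is due, which proves the claim.

By (1), the character $\mu_v[\tau]$ of an active state $v$ is the minimum of $(a\mu_u)[\tau]$ over the live transitions entering $v$. If none of them is due, this minimum is $g_v[\tau]$ and all of them remain live. Otherwise step 2 computes the minimum, restores (B), and answers probes using the true prefix $\mu_v[1,\tau]$. This restores (A).

A transition that is live after round $\tau$ cannot have a source that finished in an earlier round, by the argument above. So its alarm in (C) changes only if one of its endpoints advanced, and step 3 restores (C).

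Finally, $Y\cup\{\mu_v:v\in Q\}$ has at most $n+m$ elements and, by (1), is closed under deleting the first character. By Lemma 2.1 and (A), a state that is active after the last round satisfies $\mu_v=g_v$. ∎

The running time depends on how many alarms are reset when a state advances. The next lemma bounds this number for incoming and for outgoing transitions.

**Lemma 3.3.** *The following hold after every round $\tau$.*

*(i) If the first probe of $v$ has been answered, then at most $p$ live transitions enter $v$.*

*(ii) Let $u$ be active and in its bisection phase, and let $\ell=hi-lo-1$. At most $(p+1)\ell$ live transitions leaving $u$ have an alarm larger than $\tau+1$.*

*Proof.* (i) Since $\mu_v\le f_v$, invariant (A) gives $\mu_v[1,\tau]<f_v[1,\tau]$. By (B), each live transition $(u,a,v)$ has $a=\lambda(v)$ and satisfies $a\mu_u<f_v\le at_u$. Therefore $\mu_u<f_v^-\le\sup I_u$. These transitions have distinct sources, so Observation 1.6 applies.

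(ii) We first show that, for each $y\in Y$, at most $(p+1)\omega(y)$ active states $v$ satisfy $g_v^-=y$.

If such a state is still waiting for its first probe, then it is the target of a transition $(u',a,v)$ with $t_{u'}=y$. There are at most $\omega(y)$ states of this kind.

For each of the other states, $g_v$ is one of the at most $\omega(y)$ reference strings $z$ with $z^-=y$. Fix $z$. If $v$ and $v'$ are both past their first probe and $g_v=g_{v'}=z$, then

$$\mu_v[1,\tau]=z[1,\tau]=\mu_{v'}[1,\tau]<f_{v'}[1,\tau].$$

Hence $\mu_v<\sup I_{v'}$. By Definition 1.5, at most $p$ such states share the string $z$. This proves the bound $(p+1)\omega(y)$.

Now let $(u,a,v)$ be live with an alarm larger than $\tau+1$. Then $y=g_v^-$ agrees with $g_u$, and thus with $\mu_u$, on $\tau$ characters. By (A), all $\omega(y)$ copies of $y$ lie strictly between the positions $lo$ and $hi$ of the search of $u$. So the possible strings $y$ have total weight at most $\ell$. Live transitions leaving $u$ have distinct targets, and the claim follows. ∎

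*Proof of Lemma 3.1.* By Lemma 3.2, it remains to bound the time. We keep a count of the live transitions entering each state. Steps 1, 2(a), and 2(b) then take constant time per transition that is due or discarded. Each transition is discarded at most once.

Call a reset a *target reset* if the target of the transition advanced in that round, and a *source reset* otherwise. A due transition has $c(e)\ne g_v[\tau]$. It is therefore either discarded or subject to a target reset in the same round. A source reset that sets the alarm to $\tau+1$ makes the transition due in the next round, apart from at most $m$ resets in the last round. Up to constant factors and an additive $O(m)$, it thus suffices to count probes, target resets, and source resets that set an alarm beyond $\tau+1$.

*Probes and target resets.* A state $v$ makes $O(1+\log L_v)$ probes. By Lemma 3.3(i), each advance causes at most $k_v=\min\{p,d_v\}$ target resets. We have $k_v\log d_v\le d_v\log p+d_v$. This is clear if $d_v\le p$, and otherwise it follows from $p\log(d_v/p)\le d_v$. The total for $v$ is therefore

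$$O\bigl(d_v\,(1+\log p+\log(L_v/d_v))\bigr).\tag{2}$$

*Remaining source resets.* Each advance of $u$ causes at most $d_u$ of these, and none if $u$ finishes. Only $O(1+\log(L_u/d_u))$ advances leave $u$ in the doubling phase. An advance that leaves $u$ in the bisection phase causes at most $\min\{d_u,(p+1)\ell\}$ such resets, by Lemma 3.3(ii). Here $\ell\le L_u$, and $\ell$ at least halves from one such advance to the next. So at most $1+\log((p+1)L_u/d_u)$ of these terms equal $d_u$, and the others sum to at most $2d_u$. The total for $u$ is again of the form (2).

Summing (2) over all states and applying Lemma 2.4 gives $O(m\log(p+1))$. ∎

## 4 Sorting Algorithm

We now complete the order and prove the main results. An ordered partition of $Q$ is *sorted* if $\mu_u<\mu_v$ whenever the class of $u$ precedes the class of $v$. Our goal is the finest sorted partition.

The procedure below follows Becker et al. [3], who adapt the method of Paige and Tarjan [17]. We give the details because we start from a nontrivial partition, and because we need two implementations of one step. The procedure works on every labeled graph in which each node has an incoming edge.

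**State.** We keep two sorted partitions $X$ and $P$, where $P$ refines $X$. Each state $v$ has a list $C(v)$ of *candidates*, which are sources of transitions entering $v$ with label $\lambda(v)$. The list contains every such source $u$ with $\mu_v=\lambda(v)\mu_u$, so it is nonempty. Its first element is denoted by $\pi(v)$. Within each class of $P$, all states have the same value of $\lambda$, and all their candidates lie in one class of $X$.

**Initialization.** Let $X$ be a given sorted partition. Among the sources of the transitions entering $v$ with label $\lambda(v)$, put into $C(v)$ those that lie in the earliest class of $X$. Obtain $P$ by ordering and splitting each class of $X$ according to $\lambda(v)$ and then to the class containing $C(v)$. With radix sort this takes $O(m)$ time.

**Step.** While $X\ne P$, choose a class $S$ of $X$ that contains several classes of $P$. Let $B$ be the smaller of the first and the last of these classes, taking the first in case of a tie. Then $|B|\le|S|/2$. In $X$, replace $S$ by $B$ and $S\setminus B$, in the order given by $P$. Call these two sets the *lower* and the *upper* part according to that order. Then perform two operations.

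- *Prune.* From every list $C(v)$ that meets both parts, delete the candidates in the upper part.
- *Split.* In every class of $P$, separate the states with $\pi(v)\in B$ from the others. Put them first if $B$ is the lower part, and last otherwise.

**Lemma 4.1.** *Suppose that each class of the initial partition either has at most $q$ states or consists of states with equal infima. The procedure computes the finest sorted partition and a function $\pi$ with $\mu_v=\lambda(v)\mu_{\pi(v)}$ for all $v$. It takes $O(m+n\log(q+1))$ time excluding Prune, and it can be implemented in $O(m\log(q+1))$ time in total.*

*Proof.* Every infimum in the lower part is smaller than every infimum in the upper part. Hence Prune deletes no candidate attaining the minimum in (1). Afterwards, each list contained in $S$ lies entirely in the part containing $\pi(v)$. Thus Split keeps $P$ sorted and restores the invariant.

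When $X=P$, states in the same class have the same first character, and their candidates lie in a common class. By induction on the prefix length, they have equal infima. In particular, all members of $C(v)$ have the same infimum, which gives the property of $\pi$.

Store the classes and the sets $\pi^{-1}(u)$ as doubly linked lists. Store also the size of each class, the first and last class of $P$ in each class of $X$, and a list of the classes of $X$ that are eligible for a step. Excluding Prune, a step then takes $O(|B|+|\pi^{-1}(B)|)$ time, and each deleted candidate causes constant additional work.

A class of equal infima is never split. Whenever $v\in B$, the class of $X$ containing $v$ at least halves. Whenever $\pi(v)\in B$, the class of $X$ containing $C(v)$ at least halves. Each event occurs at most $\log q$ times per state, which proves the first bound.

To implement Prune, scan the transitions leaving $B$ and collect $C(v)\cap B$ for each target $v$. Comparing its size with $|C(v)|$ shows whether the list meets both parts. If so, delete either the collected candidates or all the others. The time is linear in the number of scanned transitions and deleted candidates. Each transition is scanned at most $\log q$ times and deleted at most once. ∎

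*Proof of Theorem 1.2.* Locate all infima by Lemma 3.1. Group the states by the smallest $y\in Y$ with $\mu_v\le y$, and within each group separate the states with $\mu_v<y$ from those with $\mu_v=y$. This gives a sorted partition. A class of the first kind satisfies $\mu_v<y\le f_v\le\sup I_v$, so it has at most $p$ states by Observation 1.6. A class of the second kind consists of states with equal infima. Lemma 4.1 with $q=p$ therefore sorts the infima and returns a predecessor function that spells them.

Repeat the computation for the suprema, using the same spanning tree and the reversed alphabet order.

To merge the two orders, take the disjoint union of the graphs of the two predecessor functions. This graph has $2n$ nodes, each with exactly one incoming edge, and its walks spell the $2n$ strings to be sorted. We know the position of each string relative to $Y$. Each gap of $Y$, including the two outer gaps, contains at most $p$ infima and $p$ suprema. A last application of Lemma 4.1, with $q=2p$, completes the proof. ∎

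*Proof of Theorem 1.3.* We start the procedure from the partition $\{Q\}$. By Lemma 4.1, everything except Prune takes $O(m+n\log n)$ time.

To implement Prune, we maintain an undirected graph $G$ on $Q$. Two states are adjacent if they are consecutive in some list $C(v)$, and a hash table stores the occurrences of each such pair. Deleting a candidate changes at most three pairs. Thus $G$ undergoes $O(m)$ insertions and deletions in total. Before each step, every edge of $G$ lies within a class of $X$.

When $S$ is divided, we use Theorem 5.1 below to list the edges of $G$ that join its two parts. In a list meeting both parts, every maximal run of upper candidates is adjacent to a lower candidate. So the occurrences of the reported edges identify all runs that must be deleted, each at most twice. We delete these runs in time proportional to their lengths, and pass the net change of $G$ to the structure as one batch.

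Theorem 5.1 requires the operations to be independent of its random choices. To ensure this, we never reorder a list $C(v)$, and we always choose the leftmost eligible class $S$.A priority queue keyed by the number of states preceding each class implements this rule. As there are fewer than $n$ steps, it costs $O(n\log n)$ time. The sequence of partitions and graphs now depends only on the input.

Taking $k>1/\varepsilon$ in Theorem 5.1 gives expected time $O(m+n^{1+\varepsilon})$. We treat the suprema in the same way. We merge the two orders as in the previous proof, but starting from the trivial partition, which costs $O(n\log n)$ time. ∎

*Proof of Corollary 1.4.* The ranks of the $2n$ strings decide $\sup I_u\le\inf I_v$ in constant time, and thus encode the order.

As in [15], we obtain the chains greedily. Process the states by increasing infimum, breaking ties by increasing supremum. Append $v$ to any chain whose last state $u$ satisfies $\sup I_u\le\inf I_v$, and open a new chain if there is none. Bucketing the chains by the rank of their last supremum gives $O(n)$ time.

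When $v$ opens a chain, the last state $u$ of each existing chain satisfies $\inf I_u\le\inf I_v<\sup I_u$. The tie-breaking rule also gives $\inf I_u<\sup I_v$. So these states and $v$ form an antichain, and the number of chains equals the width.

To test whether $p\le k$, run the algorithm of Theorem 1.2 and reject if it exceeds its time bound for $p=k$. ∎

## 5 Reporting Separated Edges

In this section there are no labels. We consider a partition of an $n$-element set $Q$, initially $\{Q\}$, and a simple undirected graph $G$ on $Q$, initially without edges. Two operations alternate, starting with an update.

- An *update* inserts and deletes a batch of edges. Afterwards, every edge lies within a class.
- A *split* receives a set $B$ containing at most half of some class and makes it a class of its own. It must report the *separated* edges, that is, those with exactly one endpoint in $B$.

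**Theorem 5.1.** *Fix an integer $k\ge1$. A sequence of operations that is chosen in advance, and whose batches have total size $M$, can be processed in $O(M+n^{1+1/k}\log n)$ expected time. All answers are correct.*

We contract edges towards a random sample of the nodes, in the manner of the spanner construction of Baswana and Sen [2]. Representatives are chosen by minimum random rank, as in min-wise hashing [9].

**The data structure.** Let $d=\lceil n^{1/k}\rceil$. We define the structure recursively for a graph on a node set $V\subseteq Q$ with $|V|\le d^j$, starting from $V=Q$ and $j=k$. If $j=1$, we store adjacency lists.

Otherwise, draw a uniformly random order of $V$, and let $V'$ consist of its first $\lceil|V|/d\rceil\le d^{j-1}$ nodes. For a non-isolated node $x$, let $r(x)$ be its first neighbor in this order. Call $x$ *heavy* if $r(x)$ exists and lies in $V'$, and *light* otherwise. An edge is *watched* if it has a light endpoint or has the form $\{x,r(x)\}$. Each node stores its incident edges and, separately, its incident watched edges.

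Each edge $\{x,y\}$ with heavy endpoints and $r(x)\ne r(y)$ has the *image* $\{r(x),r(y)\}$. The images form a simple graph $G'$ on $V'$. We store the preimages of each edge of $G'$ in a list, accessed through a hash table, and we maintain $G'$ recursively with fresh randomness. If all edges of $G$ lie within classes, so do all edges of $G'$.

- **Update.** Apply the changes. If $r(x)$ changes, recompute the status and the image of every edge at $x$. Pass the net change of $G'$ to the next level.
- **Split.** Mark $B$. If $j=1$, inspect all edges at the nodes of $B\cap V$. Otherwise inspect:
  - (a) the watched edges at the nodes of $B\cap V$;
  - (b) all edges at every node $x$ for which $\{x,r(x)\}$ is separated, as found in (a);
  - (c) the preimages of the separated edges of $G'$, which are obtained recursively.

  Report, once each, the inspected edges that are separated.

*Proof of Theorem 5.1.* Consider a separated edge $\{x,y\}$ that is not inspected in (a) or (b). Its endpoints are heavy. Moreover, $r(x)$ lies on the same side of $B$ as $x$, and $r(y)$ on the same side as $y$. Hence its image is separated, and the edge is inspected in (c). This proves correctness.

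Each element belongs to at most $\log n$ of the sets $B$, so these sets have total size at most $n\log n$. Each separated edge is deleted before the next split, so at most $M$ edges are reported overall. For $j=1$, the total time is thus $O(M+dn\log n)$. For $j>1$, we bound the work outside the recursive calls. Throughout, we use that the operations are independent of the random order.

*Updates.* Let $N$ and $N'$ be the neighborhoods of $x$ before and after a batch, with $N\ne N'$. The value $r(x)$ changes exactly when the first node of $N\cup N'$ belongs to $N\triangle N'$. This can be tested in $O(|N\triangle N'|)$ time, and it has probability $|N\triangle N'|/|N\cup N'|$. A change costs $O(|N\cup N'|)$ time and causes at most that many changes of $G'$. Therefore both the expected update time and the expected total size $M'$ of the batches passed to $G'$ are $O(M)$.

*Step (a).* An inspected edge that is not separated has both endpoints in $B$. Charge it to a light endpoint if it has one, and otherwise to an endpoint $x$ whose other endpoint is $r(x)$. A node of degree $\Delta$ is light with probability at most $(1-1/d)^\Delta$. Its expected charge is at most $1+\Delta(1-1/d)^\Delta\le1+d$. Over all splits, step (a) takes $O(M+dn\log n)$ expected time.

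*Step (b).* Suppose that $x$ has degree $\Delta\ge1$ and that $b$ of its edges are separated. The edge $\{x,r(x)\}$ is separated with probability $b/\Delta$. So the expected number of edges inspected at $x$ is $b$, and the total is $O(M)$.

*Step (c).* Let $\{x,y\}$ be a preimage of a separated edge. One of the edges $\{r(x),x\}$, $\{x,y\}$, and $\{y,r(y)\}$ is separated. Thus $\{x,y\}$ is either reported or also inspected in (b).

One level therefore costs $O(M+dn\log n)$ in expectation. Once its random order is fixed, the operations on $G'$ form a fixed sequence, independent of the randomness of the deeper levels. The claim follows by induction on $j\le k$, using $\mathbb E[M']=O(M)$. ∎
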